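# Red-blue-purple spanning graphs in $O(n^{3/2}\log n)$ time, and an approximation scheme for any fixed number of colors

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $S=S_1\cup\dots\cup S_q$ be a set of $n$ distinct points in the plane. The color classes $S_c$ may overlap. A graph on $S$ is *feasible* if every $S_c$ induces a connected subgraph. We seek a feasible graph of minimum Euclidean length, and denote this length by OPT.

For $q=2$ this is the *minimum red-blue-purple (RBP) spanning graph* problem. In that case $P=S_1\cap S_2$ is the set of *purple* points, and $k$ is their number.

### Previous results

- **Two colors.** Hurtado et al. [1] gave an exact $O(n^6)$ algorithm based on matroid intersection. Akitaya, Löffler and Tóth [2] refined this to $O(n\log n+k^6)$. Biniaz, Bose, van Duijn, Maheshwari and Smid [3] obtained $O(n^5)$, the best published worst-case bound I know of.
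- **Two colors, points on a circle.** The cubic algorithm of [1] was improved to $O(n^2)$ in [3].
- **Approximation.** For $q=2$, [1] achieves a ratio of about $1.6$ in $O(n\log n)$ time. For $q\ge3$ the problem is NP-hard, and the best known ratios are $1.816$ for $q=3$ and $\lceil q/2\rceil$ in general [2].

Faster matroid intersection algorithms, such as [4, 5], can be applied to the known reductions. Those reductions have $\Omega(k^2)$ elements, so this cannot give subquadratic time. The scaling algorithms also require integer weights.

### New results

We work on a real RAM with square roots, as is usual when sums of lengths must be compared. No general position is assumed.

**Theorem 1.** A minimum RBP spanning graph can be computed deterministically in $O(n^{3/2}\log n)$ time. More precisely, each of the following bounds can be achieved:

- (a) $O(n\log^2 n+k\sqrt n\log k)$;
- (b) $O(n\log n+k^2\log k)$;
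- (c) $O(n\log^5 n)$ if the points are in convex position, in particular if they lie on a circle.

**Theorem 2.** For every fixed $q$ and $\varepsilon>0$, a randomized algorithm computes in $O(n\log n)$ time a feasible graph of expected length at most $(1+\varepsilon)\mathrm{OPT}$. The same ratio can be achieved deterministically in $O(n^2\log n)$ time.

Theorem 1 matches the bound of Lipton and Tarjan [6] for maximum-weight matching in planar graphs. To my knowledge, their exponent $3/2$ has not been improved for real weights. Lowering our exponent would lower theirs for grids:

**Proposition 3.** Maximum-weight matching in the $m\times m$ grid graph, with real weights, reduces in linear time to the RBP problem on $O(m^2)$ points.

Theorem 1 rests on two new facts. First, a set of $O(k)$ purple edges, depending only on $P$, suffices (Section 3). Second, optimal dual solutions for the two sides of a suitable rectangle can be combined so that only $O(\sqrt n)$ augmentations remain (Section 5). The overall scheme combines Frank's weight splitting [7] with divide and conquer as used for matching in [6, 8].

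## 2. Preliminaries

We write $|e|$ for the length of an edge, $\|X\|$ for the total length of an edge set, and $\#X$ for cardinality. MST means minimum spanning tree, and $\operatorname{mst}(\cdot)$ is its weight.

A Euclidean MST of $m$ points can be computed in $O(m\log m)$ time. The same holds for an MST of the complete bipartite graph between two planar point sets of total size $m$ [9].

Divide the plane into 16 cones with apex at the origin and angle $\pi/8$. If vectors $a,b$ lie in the same cone and $|a|\ge|b|$, then
$$|a-b|\le |a|-|b|/2. \tag{1}$$
Indeed, $\cos(\pi/8)>7/8$ gives $|a-b|^2\le |a|^2+|b|^2-\frac74|a||b|\le(|a|-|b|/2)^2$.

An *ultrametric* is a symmetric function $\mu\ge0$ with $\mu(x,x)=0$ and $\mu(x,z)\le\max\{\mu(x,y),\mu(y,z)\}$. Distinct points may have distance zero. A tree with nonnegative weights defines its *bottleneck ultrametric*: the largest weight on the tree path between two vertices.

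We use two standard facts.

- A spanning tree is minimum if and only if every non-tree edge is a heaviest edge of its fundamental cycle.
- The path between two vertices in an MST minimizes the largest edge weight among all paths between them.

## 3. A linear number of purple edges suffices

**Lemma 4.** In $O(k\log^4k)$ time one can compute a set $C_0(P)$ of $O(k)$ pairs of points of $P$ with the following property. Let $\mu_1,\mu_2$ be ultrametrics on $P$, each bounded above by Euclidean distance. If
$$\mu_1(u,v)+\mu_2(u,v)\le|uv| \tag{2}$$
holds for all pairs in $C_0(P)$, then it holds for all pairs of points of $P$.

**Proof.** We construct $C_0=C_0(P)$ in two steps.

*Step 1: cone edges.* This step is a variant of Yao's construction [10]. Consider each $u\in P$ and each cone $\Gamma$, with unit axis vector $\xi$, such that $u+\Gamma$ contains another point of $P$. Let $w_1$ be a nearest such point, and call $\ell=|uw_1|$ a *scale of $u$*. Among the points $x\in P\cap(u+\Gamma)$ with $\langle x-u,\xi\rangle\ge2\ell$, let $w_2$ be one nearest to $u$. If it exists, add $uw_2$ to $C_0$.

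*Step 2: bipartite trees.* There are at most $16k$ scales. Let $\lambda_1$ be the smallest, and let $\lambda_{j+1}$ be the smallest scale that is at least $2\lambda_j$. Let $P_j$ be the set of points having a scale in $[\lambda_j,6\lambda_j)$. Each scale lies in at most three of these intervals, so $\sum_j\#P_j\le48k$.

Partition $P_j$ greedily into consecutively numbered columns. A column starts at the leftmost unassigned point and takes all unassigned points less than $\lambda_j/3$ to its right. Define rows likewise. A *cell* is a nonempty intersection of a row and a column, and has diameter less than $\lambda_j/2$.

Call two distinct cells *neighbors* if their row numbers differ by at most 18 and so do their column numbers. Points at distance less than $6\lambda_j$ lie in equal or neighboring cells. For each pair of neighbors, add to $C_0$ an MST of the complete bipartite graph between them.

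*Size and time.* Each cell has $O(1)$ neighbors, so Step 2 adds $O(k)$ edges in $O(k\log k)$ time. Step 1 makes $O(k)$ nearest-neighbor queries. For a fixed cone, each query is restricted to an intersection of three half-planes with fixed normals. Use a three-level range tree, storing a Voronoi diagram with point location for each canonical subset. This takes $O(k\log^4k)$ preprocessing time and $O(\log^4k)$ time per query.

*Correctness.* Suppose (2) holds on $C_0$ but fails somewhere. Let $uv$ be a shortest violating pair, and put $a_i=\mu_i(u,v)$. Since $a_1+a_2>|uv|$ and $a_i\le|uv|$, both $a_i$ are positive.

Label each $x\in P$ with two bits: bit $i$ is 0 if $\mu_i(u,x)<a_i$, and 1 otherwise. Then $u$ has label 00 and $v$ has label 11. By the ultrametric inequality,
$$x,x'\text{ differ in bit }i\quad\Longrightarrow\quad |xx'|\ge\mu_i(x,x')\ge a_i. \tag{3}$$
Call a pair *opposite* if its points differ in both bits. By (3), an opposite pair of length at most $|uv|$ violates (2). Hence:

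$(*)$ No opposite pair is shorter than $uv$, and no opposite pair in $C_0$ has length at most $|uv|$.

We claim that $u$ has a scale in $(|uv|/3,|uv|]$. Take a cone at $u$ containing $v$, with $\xi,w_1,\ell$ as in Step 1.

Suppose $\langle v-u,\xi\rangle\ge2\ell$. Then $w_2$ exists and $2\ell\le|uw_2|\le|uv|$. The pair $uw_2$ is in $C_0$. The pair $uw_1$ is shorter than $uv$, and by (1) so are $w_1v$, $w_2v$ and $w_1w_2$. By $(*)$, none of these five pairs is opposite. So $w_1$ and $w_2$ have the same label, which is 10 or 01. By symmetry assume it is 10. Then (3) and (1) give
$$a_1\le|uw_1|=\ell,\qquad a_2\le|w_2v|\le|uv|-\ell,$$
contradicting $a_1+a_2>|uv|$.

Thus $\langle v-u,\xi\rangle<2\ell$, and so $\ell\le|uv|<2\ell/\cos(\pi/16)<3\ell$. This proves the claim. By symmetry it also holds for $v$.

Choose $j$ so that the smaller of these two scales lies in $[\lambda_j,2\lambda_j)$. Then $\lambda_j\le|uv|<6\lambda_j$ and $u,v\in P_j$. Their cells $U,V$ are neighbors and have diameter less than $|uv|/2$.

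Without loss of generality $a_1>|uv|/2$. By (3), bit 1 is 0 throughout $U$ and 1 throughout $V$. Consider the $u$–$v$ path in the bipartite MST between $U$ and $V$. All its edges have length at most $|uv|$ and change bit 1. At least one of them also changes bit 2. That edge contradicts $(*)$. ∎

## 4. Weight splitting

A *state* for $S$ consists of:

- a set $C\supseteq C_0(P)$ of $O(k)$ *shared* edges on $P$;
- for $i=1,2$, a set $E_i$ of $O(n)$ *private* edges on $S_i$ that contains a Euclidean MST of $S_i$;
- real weights $y_i$ on $H_i=C\sqcup E_i$, with $y_i(e)=|e|$ on $E_i$ and $y_1(e)+y_2(e)=|e|$ on $C$;
- an MST $T_i$ of the graph $(S_i,H_i)$ with weights $y_i$.

Parallel edges are allowed and are treated as distinct. The *defect* of a state is the number of shared edges that lie in exactly one of $T_1,T_2$. A state is *solved* if its defect is zero.

**Lemma 5.** In a solved state, $y_i$ is nonnegative on $T_i$, and the bottleneck ultrametrics $\mu_i$ of the trees satisfy
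$$\mu_i(u,v)\le|uv|\quad(u,v\in S_i),\qquad \mu_1(u,v)+\mu_2(u,v)\le|uv|\quad(u,v\in P). \tag{4}$$
Moreover, $T_1\cup T_2$ is a minimum RBP spanning graph.

**Proof.** The Euclidean MST in $E_i$ joins any $u,v\in S_i$ by edges of weight at most $|uv|$. Hence so does $T_i$. In particular, a shared tree edge $e$, which lies in both trees, has $y_1(e),y_2(e)\le|e|$. These two weights sum to $|e|$, so both are nonnegative. This gives nonnegativity and the first part of (4).

For a shared edge $e=uv$ we have $\mu_i(u,v)\le y_i(e)$. So (2) holds on $C_0(P)$, and Lemma 4 gives the second part of (4).

Any feasible graph $X$ contains spanning trees $X_i$ of the sets $S_i$. An edge lying in both has its ends in $P$. Also, by the cycle criterion, $T_i$ is an MST of the complete graph on $S_i$ with weights $\mu_i$. Therefore (4) gives
$$\|X\|\ge\sum_{i=1}^2\sum_{uv\in X_i}\mu_i(u,v)\ge y_1(T_1)+y_2(T_2)=\|T_1\cup T_2\|. \qquad ∎$$

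The next lemma adapts the standard primal-dual step for matroid intersection [7].

**Lemma 6.** A state of defect $D$ can be turned into a solved state in $O(n\log n+Dk\log k)$ time.

**Proof.** We may assume $k\ge2$, since otherwise $D=0$.

*Reduction to size $O(k)$* (compare [2, Lemma 1]). Order $H_i$ by weight, breaking ties in favor of $T_i$. Then $T_i$ is the MST for this order. Let $N_i$ be the MST, for the same order, of the graph obtained from $E_i$ by identifying all of $P$ to one vertex.

Each edge of $N_i$ is the first edge across some cut that has all of $P$ on one side. No shared edge crosses such a cut. So $N_i$ is contained both in $T_i$ and in the MST of $E_i$.

Contract $N_i$, and delete the private edges outside the MST of $E_i$, none of which is in $T_i$. Whatever weights the shared edges later receive, some MST of $H_i$ contains $N_i$ and avoids the deleted edges. We may therefore work in the reduced graphs. Each has $k$ vertices and $O(k)$ edges, and is connected by its private edges.

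It remains to lower a positive defect in $O(k\log k)$ time.

*The exchange graph.* By symmetry, let $s\in T_1\setminus T_2$ be a shared edge. Form a digraph whose nodes are the edges of $H_1\cup H_2$. For each $f\in H_i\setminus T_i$ and each $e\in T_i$ on its fundamental cycle, add an arc of *type $i$* and length $y_i(f)-y_i(e)\ge0$. Direct it $e\to f$ if $i=1$, and $f\to e$ if $i=2$.

The *terminals* are the private edges and the shared edges in $T_2\setminus T_1$. A terminal is reachable from $s$, because some private edge crosses the fundamental cut of $s$ in $T_1$. Among the shortest paths from $s$ to the set of terminals, take one, $\Pi$, with the fewest arcs. Let $t$ be its last node and $\Delta$ its length.

*Updating the weights.* Put
$$\pi(a)=\max\{0,\Delta-\operatorname{dist}(s,a)\},\qquad y_1'=y_1+\pi,\qquad y_2'=y_2-\pi.$$
The function $\pi$ vanishes on terminals, so private edges keep their weights. The sums $y_1+y_2$ on shared edges are unchanged.

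The length of an arc $a\to b$ of either type changes by $\pi(b)-\pi(a)$, and stays nonnegative by the triangle inequality. Thus both trees are still minimum. All arcs of $\Pi$ now have length zero. No arc of new length zero shortcuts $\Pi$, since it would give a path of old length $\Delta$ with fewer arcs.

*Updating the trees.* Fix $i$. Let $(e_1,f_1),(e_2,f_2),\dots$ be the pairs given by the type-$i$ arcs of $\Pi$, in path order, with $e_j\in T_i$. Then $y_i'(e_j)=y_i'(f_j)$.

Suppose $e_j$ lies on the fundamental cycle of $f_l$, where $j\ne l$. Then $y_i'(e_j)\le y_i'(e_l)$. If equality holds, the absence of shortcuts forces $j>l$ when $i=1$, and $j<l$ when $i=2$.

Sort the pairs by weight, breaking ties by decreasing index if $i=1$ and by increasing index if $i=2$. In this order, no $e_j$ lies on the fundamental cycle of an earlier $f_l$. Replace $e_j$ by $f_j$ for each pair, from last to first. Each exchange leaves the cycles of the remaining pairs intact. The result is a spanning tree of the same $y_i'$-weight, hence an MST.

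The exchange for an arc $a\to b$ of either type changes the vector $\mathbf 1_{T_1}-\mathbf 1_{T_2}$ by $\mathbf 1_b-\mathbf 1_a$. The total change is $\mathbf 1_t-\mathbf 1_s$, so the defect decreases.

*Implementation.* Partition the edges of $T_i$ into heavy paths [11]. For each path, call its top prefixes and the intervals of a balanced binary tree over it *blocks*. There are $O(k)$ blocks, and each is a single edge or the union of two smaller blocks. Any tree path is a union of $O(\log k)$ blocks, which can be found in $O(\log k)$ time.

Create an auxiliary node for each block, whose weight is the largest $y_i$-weight in the block. For $i=2$, add arcs

- from each non-tree edge to the blocks forming its tree path,
- from each block to its two parts, and
- from each one-edge block to that edge.

Each arc has the difference of the two weights as its length, which is nonnegative. For $i=1$, use the same construction with the arcs reversed.

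Lengths telescope, so this digraph represents the exchange graph exactly, with $O(k)$ nodes and $O(k\log k)$ arcs. Run Dijkstra's algorithm with Fibonacci heaps [12], using the number of original nodes entered as a secondary key. This finds $\pi$ and $\Pi$ in $O(k\log k)$ time. ∎

**Proof of Theorem 1(b).** Take $C=C_0(P)$, let $E_i$ be a Euclidean MST of $S_i$, and split each shared edge equally between $y_1$ and $y_2$. The defect is at most $2k$. Apply Lemmas 6 and 5. ∎

## 5. Divide and conquer

### 5.1 Dividing

We use a rectangular separator, in the spirit of [13]. Let $n\ge10$ and $m=\lceil n/5\rceil$. Consider the closed box bounded by the $m$-th smallest and $m$-th largest coordinate on each axis. It contains at least $n-4(m-1)>n/5$ points, so it is not a single point.

Bisect its longer side, and let $K$ be a closed half containing at least $n/10$ points. After a similarity transformation, the longer side is horizontal and has length $1/2$, and $K$ is the left half and is centered at the origin. In this section all lengths and weights are measured in these units.

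Let $\varphi(x)$ be the $L_\infty$ distance from $x$ to $K$. For $t\in[1/8,1/4)$ put
$$A=\{x\in S:\varphi(x)\le t\},\qquad B=S\setminus A.$$
The set $A$ contains $S\cap K$ and lies in the unit disk. The set $B$ contains the $m$ rightmost points. Hence each has at most $0.9n$ points.

For a parameter $\delta>0$, let the *levels* be the numbers $\ell=\delta,2\delta,4\delta,\dots$ below 11. For each level fix a square grid of side $\ell/3$. Let $\Phi$ be the total number of

- points of $S$ with $|\varphi-t|\le\delta$, and
- grid squares, over all levels $\ell$, that contain a point of $S$ and meet the region $|\varphi-t|\le2\ell$.

**Lemma 7.** In $O(n\log n)$ time one can choose $t,\delta$ so that $\Phi=O(\sqrt n)$. For points in convex position, in $O(n\log^2n)$ time one can achieve $\Phi=O(\log n)$.

**Proof.** Split $[1/8,1/4)$ into $h=\lceil\sqrt n\,\rceil$ equal half-open intervals. One of them contains $\varphi(x)$ for at most $\sqrt n$ points $x\in S$. Let $t$ be its midpoint and $\delta=1/(20h)$. Then at most $\sqrt n$ points are counted. The region $|\varphi-t|\le2\ell$ meets $O(1/\ell)$ squares of level $\ell$. Summing over the levels gives $O(1/\delta)=O(\sqrt n)$.

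For convex position take $\delta=1/n$. Every square that can be counted lies in a disk of constant radius about the origin. The boundary of the convex hull consists of four monotone chains, so $S$ occupies $O(1/\ell)$ such squares of level $\ell$. Each is counted for an interval of values of $t$ of length $O(\ell)$. Each point is counted for an interval of length at most $2/n$.

The average of $\Phi$ over $t$ is therefore $O(\log n)$. Find the occupied squares by binary search, and sweep over the intervals to find the best $t$. ∎

### 5.2 Merging

**Lemma 8.** Given solved states for $A$ and $B$, one can construct a state for $S$ of defect $O(\Phi+1)$ in $O(n\log n+k\log^4k)$ time.

**Proof.** Call the edges of the four given trees *old*. They keep their weights and their status as shared or private. For two points of $S_i$ on the same side, let $\mu_i$ be their bottleneck distance in the old tree of color $i$. By Lemma 5, (4) holds within each side.

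Add as *new* edges the shared edges $C_0(P)$ and, for each $i$, a private Euclidean MST of $S_i$. Together with the old edges, these are all the edges of the new state.

An edge $uv$ is *crossing* if $u\in A$ and $v\in B$. Call a point $v$ *far* if $|v|>10$. Call a crossing edge far if its end in $B$ is far, and *near* otherwise. Assign each far point to one of the 16 cones at the origin that contains it. In each cone with far purple points, fix one of them, $z$, closest to the origin.

*Weights.* Give each new shared edge $uv$ the weights $y_1=(|uv|+\beta)/2$ and $y_2=(|uv|-\beta)/2$, where
$$\beta=\begin{cases}\mu_1(u,v)-\mu_2(u,v)&\text{if } uv \text{ is not crossing},\\ 0&\text{if } uv \text{ is near},\\ \mu_1(z,v)-\mu_2(z,v)&\text{if } uv \text{ is far and } z \text{ is the point fixed for the cone of } v.\end{cases}$$

By (4), every new non-crossing edge of $H_i$, shared or private, has $y_i(uv)\ge\mu_i(u,v)$.

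For a far shared edge we have $|uv|\ge|v|-1$, while (1) gives $|zv|<|v|-5$. Hence, by (4),
$$y_i(uv)\ge\mu_i(z,v)+\tfrac12\bigl(|uv|-|zv|\bigr)>\mu_i(z,v)+2. \tag{5}$$
In particular, all weights are nonnegative.

*Trees.* Compute $T_i$ by Kruskal's algorithm, breaking ties in favor of old edges. Each value of $\mu_i$ can be found in $O(\log n)$ time using blocks, so the time bound holds.

No new non-crossing edge enters $T_i$, because its ends are joined by old edges that precede it. Let $c_i$ be the number of crossing edges in $T_i$. The old edges of $H_i$ form a forest, so at most $c_i$ of them are missing from $T_i$. The defect is therefore at most $2(c_1+c_2)$. It remains to bound $c_i$.

Let $\nu$ be the bottleneck ultrametric of $T_i$. It is at most Euclidean distance, because $H_i$ contains a Euclidean MST. Within each side it is at most $\mu_i$, because $H_i$ contains the old trees. Any two distinct crossing edges $uv,u'v'$ of $T_i$ satisfy
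$$y_i(uv)\le\max\{\nu(u,u'),\nu(v,v')\}\le\max\{|uu'|,|vv'|\}. \tag{6}$$
Indeed, deleting $uv$ leaves $u'$ and $v'$ in one component, so it separates $u$ from $u'$ or $v$ from $v'$.

We now count the crossing edges of $T_i$ in four groups.

*Far shared edges.* Suppose two of them, $uv$ and $u'v'$, end in the same cone, with $\mu_i(z,v)\ge\mu_i(z,v')$. Then $\nu(v,v')\le\mu_i(z,v)$ and $\nu(u,u')\le2$, so (5) contradicts (6). There are at most 16 such edges.

*Far private edges.* Suppose two of them end in the same cone, with $|v|\ge|v'|$. By (1), $|vv'|<|v|-5<|uv|$. Also $|uu'|\le2<|uv|$. Since $y_i(uv)=|uv|$, this contradicts (6). There are at most 16 such edges.

*Near edges of length at most $\delta$.* Since $\varphi$ is 1-Lipschitz, both ends satisfy $|\varphi-t|\le\delta$. These edges form a forest, so there are at most $\Phi$ of them.

*Other near edges.* Such an edge has length at most 11, so its length lies in $(\ell,2\ell]$ for some level $\ell$. Its weight exceeds $\ell/2$, which exceeds the diameter of a level-$\ell$ square. By (6), no two edges of this level have the same ordered pair of squares containing their ends. The square of $u$ is counted in $\Phi$, and given that square there are $O(1)$ choices for the square of $v$. So there are $O(\Phi)$ such edges over all levels. ∎

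### 5.3 Proof of Theorem 1(a) and (c)

Solve instances with fewer than 10 points as in part (b). Otherwise divide by Lemma 7, recursively obtain solved states for $A$ and $B$, merge them by Lemma 8, and apply Lemma 6. By Lemma 5, the final state gives an optimal graph.

A subproblem with $n'$ points, $k'$ of them purple, costs
$$O\bigl(n'\log n'+k'\log^4k'+\sqrt{n'}\,k'\log k'\bigr)=O\bigl(n'\log n'+\sqrt{n'}\,k'\log k'\bigr).$$
The subproblems at depth $j$ are disjoint and have $n'\le0.9^jn$. Together they cost $O(n\log n+0.9^{j/2}k\sqrt n\log k)$. Summing over the $O(\log n)$ depths proves (a).

Convex position is inherited by subsets. In that case each merge has defect $O(\log n')$, so a subproblem costs $O(n'\log^4n')$. This proves (c). ∎

## 6. The approximation scheme

We now prove Theorem 2. We use Arora's shifted quadtree [14] on light spanners, following Rao and Smith [15]. The charging argument is inspired by the sparsity-sensitive patching of [16]. Here we may not add Steiner points, so all patches must join input points of suitable colors. Hidden constants in this section depend on $q$ and $\varepsilon$.

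If the color classes fall into groups with disjoint unions, we treat the groups separately. So we may assume that every feasible graph is connected, which gives $\mathrm{OPT}\ge\operatorname{diam}S$. We also assume $n\ge2$.

### Spanners

For each nonempty $I\subseteq\{1,\dots,q\}$ let $S_I=\bigcap_{c\in I}S_c$. By [17], in $O(n\log n)$ time we can compute a graph $G_I$ on $S_I$ with $O(n)$ edges and length $O(\operatorname{mst}(S_I))$, in which any two points $u,v$ are joined by a path of length at most $(1+\varepsilon)|uv|$. Shortcutting a doubled spanning tree of an optimal solution shows that $\operatorname{mst}(S_I)\le2\,\mathrm{OPT}$. Thus $\|G_I\|=O(\mathrm{OPT})$.

Let $G$ be the disjoint union of the edge sets $G_I$. An edge of $G_I$ *serves* the colors in $I$. Replace each edge of an optimal solution by a short path in $G_I$, where $I$ is the set of colors common to its ends. This gives a set $X^*\subseteq G$ with $\|X^*\|\le(1+\varepsilon)\mathrm{OPT}$ in which, for each $c$, the edges serving $c$ connect $S_c$.

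### The quadtree

Let $r\ge2$ be a power of two, to be fixed later, and let $N$ be the power of two in $[rn,2rn)$. Scale and translate so that $\operatorname{diam}S=N/2$, $S\subset(0,N)^2$, and no coordinate is an integer. Then $n\le2\,\mathrm{OPT}/r$.

Choose $a\in\{0,\dots,N-1\}$ uniformly at random. Subdivide $[-a,2N-a]^2$ as a quadtree down to unit cells.

For a line $\lambda$ of the form $x=j$ or $y=j$, with $j$ an integer and $0<j<N$, let $L(\lambda)$ be the largest power of two dividing $j+a$. This is the side length of the largest cells bordering $\lambda$. For every $s>0$,
$$\Pr[L(\lambda)\ge s]\le1/s. \tag{7}$$

An *$I$-exit* of a cell $Q$ is a point in $Q$ joined by an edge of $G_I$ to a point outside $Q$.

### Patching

For each $I$, build an edge set $Z_I$ on $S_I$, serving the colors in $I$, by three rules.

1. In each unit cell, join the points of $S_I$ by a star.
2. In each cell of side length $L$, join by a star the points incident to a $G_I$-edge of length at least $rL$.
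3. Consider each cell $Q$ of side length $L$, and each side of $Q$ on a line with $L(\lambda)=L$. List the $G_I$-edges of length at most $L/r$ that have an end in $Q$ and meet this side, in the order of their crossing points. Whenever two consecutive crossing points are at most $L/r$ apart, join the corresponding ends in $Q$, if they are distinct.

Let $Z$ be the disjoint union of the sets $Z_I$.

**Lemma 9.**

- (i) $\mathbb E\|Z\|=O(\mathrm{OPT}/r)$, with a constant independent of $r$.
- (ii) The $I$-exits of any cell lie in at most $r^4+4r$ components of $(S_I,Z_I)$.
- (iii) If an edge of $Z_I$ has exactly one end in a cell $Q$, that end is an $I$-exit of $Q$.

**Proof.** (i) Fix $I$. Rule 1 costs at most $\sqrt2\,n=O(\mathrm{OPT}/r)$. Rule 2 is paid for by charging each end of each $e\in G_I$ at most $\sum_{L\le|e|/r}\sqrt2L\le2\sqrt2|e|/r$, where $L$ runs over powers of two.

For Rule 3, fix a line $\lambda$ crossed by $m_\lambda$ edges of $G_I$. Consider the lengths of these edges and the gaps between their consecutive crossing points. These are at most $2m_\lambda$ numbers, and they do not depend on $a$.

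A patch is no longer than its two edges plus the gaps between their crossing points, and each of these numbers is at most $L(\lambda)/r$. At $\lambda$, each edge is charged at most four times and each positive gap at most twice. By (7), a number $g>0$ is charged with probability at most $1/(rg)$. So the expected cost at $\lambda$ is at most $8m_\lambda/r$. Finally,
$$\sum_\lambda m_\lambda\le\sum_{e\in G_I}(2|e|+2)=O(\mathrm{OPT}).$$

(ii) Let $Q$ have side length $L$. If $L\le r^2$, then $Q$ has at most $r^4$ unit cells, and Rule 1 suffices. Otherwise, the exits with a leaving edge of length at least $L/r$ lie on the Rule 2 stars of the $r^4$ subcells of side length $L/r^2$.

For the remaining exits, cut the boundary of $Q$ into $4r$ pieces of length $L/r$. Take a piece on a line $\lambda$, and let $Q'\supseteq Q$ be the cell of side length $L(\lambda)$. All edges shorter than $L/r$ that leave $Q$ through this piece belong to one Rule 3 list of $Q'$. Their crossing points are within $L/r\le L(\lambda)/r$ of each other, so Rule 3 connects their exits.

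(iii) The edge was created in a cell $Q'$ properly containing $Q$, so it comes from Rule 2 or Rule 3. Both rules join only $I$-exits of $Q'$; for Rule 2 this uses $r>\sqrt2$. An $I$-exit of $Q'$ that lies in $Q$ is an $I$-exit of $Q$. ∎

Fix $r=r(q,\varepsilon)$ so that $\mathbb E\|Z\|\le\varepsilon\,\mathrm{OPT}$. Call $X\subseteq G$ *good* if, for every $c$, the edges of $X\cup Z$ serving $c$ connect $S_c$. The set $X^*$ is good. So if $X$ is a shortest good set, then $X\cup Z$ is feasible and has expected length at most $(1+2\varepsilon)\mathrm{OPT}$.

### Finding a shortest good set

A *$c$-class* is a component of $S_c$ under the edges of $Z$ that serve $c$. It is a *portal* of a cell $Q$ if it contains an $I$-exit of $Q$ for some $I\ni c$. By Lemma 9(ii), each cell has $O(1)$ portals. By Lemma 9(iii), a $c$-class that meets $Q$ and is not a portal lies entirely in $Q$. So do all its incident $G$-edges that serve $c$.

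Let $X$ be a set of $G$-edges inside $Q$. For each $c$, its edges serving $c$ define a graph on the $c$-classes meeting $Q$. The *signature* of $X$ records, for each $c$:

- the partition of the portals induced by the components of this graph;
- whether the number of components without a portal is 0, 1, or at least 2.

There are $O(1)$ signatures per cell. We compute bottom-up the minimum length of a set with each signature.

A unit cell meets at most one class of each color, by Rule 1, so its table is trivial. Now consider a larger cell. A class meeting two children is a portal of both. An edge between two children joins portals of those children. Every portal of the cell is a portal of some child. Hence the signature is determined by the children's signatures and the chosen edges between children.

We therefore combine the children's tables, process the edges between children one at a time, and then forget the classes that are no longer portals. This takes constant time per cell and per edge. The root has no portals, and a set is good exactly when it has one component in every color there.

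There are $O(n\log n)$ nonempty cells, and each point lies in $O(\log n)$ of them. An edge $e$ meets at most one vertical and one horizontal line with $L(\lambda)\ge r|e|$, so it appears in at most four Rule 3 lists. Thus $Z$, the classes, the portals and the tables can all be computed in $O(n\log n)$ time.

Trying all $N=O(n)$ shifts removes the randomness. Replacing $\varepsilon$ by $\varepsilon/2$ proves Theorem 2. ∎

## 7. Proof of Proposition 3

Assume $m\ge2$. Replace negative weights by zero, and scale the weights $\omega_e$ into $[0,1)$. Draw the grid with spacing 20, and color its vertices red and blue as a checkerboard. On each grid edge $e$, place two purple points, each at distance $8+\omega_e/2$ from one end. These two points are $4-\omega_e$ apart. All other purple pairs are more than 4 apart.

For each grid vertex $x$, draw two figures in the color of $x$.

- Its *island* consists of segments from $x$ to the nearer purple point on each incident edge, and from $x$ to $x+(9,5)$.
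- Its *frame* is the boundary of $x+[-11,11]^2$, extended along each incident edge to the farther purple point.

The frames of one color form a connected set, since the frames of diagonal neighbors intersect. Each island is at distance exactly 2 from the other figures of its color. This distance is attained between $x+(9,5)$ and $x+(11,5)$.

Replace each figure by $O(1)$ points on it, including the purple points and the points just named. Choose them so that each island, and the union of the frames of each color, is connected by steps of length at most 1, and so that no further red and blue points coincide.

For a set $F$ of purple pairs, let
$$f(F)=\|F\|+\operatorname{mst}(S_1/F)+\operatorname{mst}(S_2/F),$$
where $/F$ denotes contraction. Then $\mathrm{OPT}=\min_Ff(F)$, and the purple edges of an optimal graph form a minimizer.

Contracting one pair lowers an MST weight by exactly the current bottleneck distance of the pair, which here is at most 2. So a minimizer contains no pair longer than 4, and corresponds to a set of grid edges.

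Suppose two of these edges, $e$ and $e'$, share a vertex $x$. Once $e'$ is contracted, the pair of $e$ has bottleneck distance at most 1 in the color of $x$. Removing $e$ then changes $f$ by at most $3-(4-\omega_e)<0$. Thus every minimizer is a matching.

For a matching $F$, each contraction saves exactly 2 in each color. Hence
$$f(F)=\operatorname{mst}(S_1)+\operatorname{mst}(S_2)-\omega(F),$$
and the minimizers are the maximum-weight matchings. Discarding edges of weight zero gives an optimal matching for the original weights. ∎
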